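\documentclass[onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Nb}{\bar N}

\begin{document}

\title{Entanglement between different degrees of freedom for any number of photon pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two degrees of freedom that are independent in one down-converted photon pair
are known to be entangled in the four-photon state. Here this entanglement is
determined for any number $n$ of pairs and any Schmidt spectra. A formula
containing only mean photon numbers gives the entanglement entropy up to a
universal factor, and also up to an explicit additive error that does not depend
on the number of modes. After photon loss, the distillable entanglement and the
entanglement of formation both equal the surviving fraction times this entropy,
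up to an error of the same order. For a fixed source the entropy grows either
logarithmically or linearly in $n$, and both coefficients are found exactly. For
highly multimode Gaussian sources it is maximal to leading order until the
photons undergo Bose--Einstein condensation, and grows only logarithmically
afterwards.
\end{abstract}

\maketitle

\section{Introduction}

Photon pairs from parametric down conversion (PDC) can be entangled in
polarization, frequency and transverse mode at once \cite{Barreiro}. In such a
hyper-entangled pair each degree of freedom (DOF) is in a pure state, so an
experiment on one DOF may ignore the others. This fails when several pairs are
emitted together, and the resulting loss of coherence has been studied in
four-photon experiments \cite{Tsujino,Eisenberg}.

Sun, Liu, Huang, Zhang, Ou and Guo \cite{Sun07} traced the effect to
entanglement between different DOF, created by the permutation symmetry of
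bosons. For two pairs they found a Schmidt decomposition with two terms, and a
purity that can fall to $1/2$. The role of permutation asymmetry was pursued in
Ref.~\cite{Sun08}.

The symmetry behind this result is now well understood. Unitary--unitary duality
decomposes any bosonic state with two DOF into blocks labeled by Young diagrams
\cite{Adamson,Moylett,Stanisic}. Shchesnovich \cite{Shch} obtained the weight of
the fully symmetric part of the spectral state of $n$ pairs. Wilson, Reilly and
Holland \cite{Wilson} used the blocks to compute the entanglement entropy between
two two-level DOF in polynomial time, and showed that it can grow linearly with
the particle number. These works give a framework, one weight and an algorithm.
They do not give the dependence of the entanglement on the photon number and the
spectra of a general source. An exact calculation then involves $e^{\Theta(\sqrt n)}$
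diagrams, and photon loss turns it into a mixed-state problem.

In this paper we solve both problems with errors that are uniform over all
sources. Order the Schmidt modes $i$ and $j$ of the two DOF by decreasing weight.
Let $\ell_k$ be the mean number of photons of one beam in the modes with
$\min(i,j)=k$, and put
\begin{equation}
T=\sum_{k\ge2}\ell_k\le n,\qquad
F=\sum_{k\ge2}\ell_k\ln\frac{n^2}{\max\{\ell_k^2,T\}} .
\label{F}
\end{equation}
We prove that, for every source and every $n\ge2$, the entanglement entropy $S$
between the two DOF obeys
\begin{equation}
F-36T-1\le S\le F+12T
\qquad\text{and}\qquad cF\le S\le19F,
\label{main}
\end{equation}
where $c>0$ is a universal constant. Section II gives the exact Schmidt spectrum,
which follows quickly from the known duality. Section III proves
Eq.~(\ref{main}) and applies it to two classes of sources. Section IV treats
photon loss, and Section V concludes.

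\section{Multi-pair state representation and Schmidt spectrum}

As in Ref.~\cite{Sun07}, the photons of a pair enter two beams $u$ and $d$ in a
product state of two DOF,
\begin{equation}
\ket{\Phi_2}=\ket{\phi_A}\ket{\phi_B},\qquad
\ket{\phi_A}=\sum_i\sqrt{a_i}\,\ket i_u\ket i_d,\qquad
\ket{\phi_B}=\sum_j\sqrt{b_j}\,\ket j_u\ket j_d .
\end{equation}
The spectra $a_1\ge a_2\ge\dots$ and $b_1\ge b_2\ge\dots$ are finite or infinite,
and each sums to one. Several DOF may be grouped into $A$ or $B$, so every
bipartition of a larger set of DOF is covered. With $x_{ij}=a_ib_j$, the $n$-pair
state is
\begin{equation}
\ket{\Phi_{2n}}\propto\Big(\sum_{ij}\sqrt{x_{ij}}\,u_{ij}^\dag d_{ij}^\dag\Big)^n\ket{vac},
\qquad
\ket{\Phi_{2n}}=\sum_{|N|=n}\sqrt{\frac{x^N}{Z_n}}\,\ket N_u\ket N_d .
\label{state}
\end{equation}
Here $N=(N_{ij})$ is the matrix of occupation numbers, $|N|$ is its total,
$x^N=\prod x_{ij}^{N_{ij}}$ and $Z_n=\sum_{|N|=n}x^N$. Equation~(\ref{state}) is
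the $n$-pair component of any pure two-beam squeezed vacuum whose one-pair
component is $\ket{\Phi_2}$.

We give each photon an $A$ factor and a $B$ factor, as in Ref.~\cite{Sun07}, and
study the entanglement between all $A$ factors and all $B$ factors. The same state
is carried by $2n$ separated photons if each beam is split into $n$ ports and one
photon is found in each port \cite{Killoran}.

Let $\ket{A_\sigma}$ be $\ket{\phi_A}^{\otimes n}$ with its $u$ factors permuted
by $\sigma$, and define $\ket{B_\sigma}$ likewise. Symmetrizing beam $u$ also
symmetrizes beam $d$, so
$\ket{\Phi_{2n}}\propto\sum_\sigma\ket{A_\sigma}\ket{B_\sigma}$. For a Young
diagram $\lambda$ with $n$ boxes, let $\chi_\lambda$ be the character of the
permutation group, $f_\lambda$ its dimension and $s_\lambda$ the Schur function.
The Frobenius formula \cite{Stanley} gives the Gram matrix
\begin{equation}
(G_A)_{\sigma\pi}=\av{A_\sigma|A_\pi}
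=\mathrm{tr}\big[\sigma^{-1}\pi\,\mathrm{diag}(a)^{\otimes n}\big]
=\sum_\lambda s_\lambda(a)\chi_\lambda(\sigma^{-1}\pi).
\end{equation}
The real matrices
$(\Pi_\lambda)_{\sigma\pi}=f_\lambda\chi_\lambda(\sigma^{-1}\pi)/n!$ are mutually
orthogonal projectors of rank $f_\lambda^2$, and
$G_A=\sum_\lambda n!\,s_\lambda(a)\Pi_\lambda/f_\lambda$. Up to local isometries,
the state has the coefficient matrix $G_A^{1/2}G_B^{1/2}$. The reduced state
$\rho_A$ therefore has the eigenvalues
\begin{equation}
\frac{P(\lambda)}{f_\lambda^2}\quad\text{with multiplicity }f_\lambda^2,
\qquad P(\lambda)=\frac{s_\lambda(a)s_\lambda(b)}{Z_n}.
\label{spectrum}
\end{equation}
The Cauchy identity normalizes $P$, which is the Schur measure \cite{Okounkov} at
fixed size. It is the probability that the $A$ factors of beam $u$ have symmetry
type $\lambda$. With $H$ denoting the Shannon entropy of $P$,
\begin{equation}
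S=H+2\av{\ln f_\lambda},\qquad
\mathrm{tr}\rho_A^2=\sum_\lambda\frac{P(\lambda)^2}{f_\lambda^2}\ge\frac1{n!} .
\label{S}
\end{equation}
The last bound holds because the rank is at most $\sum f_\lambda^2=n!$. It is
approached when $K_A=\sum a_i^2$ and $K_B=\sum b_j^2$ tend to zero, since both
Gram matrices then tend to the identity. For $n=2$ the eigenvalues are
$(1\pm K_A)(1\pm K_B)/(2+2K_AK_B)$, which is the result of Ref.~\cite{Sun07}.

If $a_2=0$ or $b_2=0$, then $S=T=F=0$. We assume $a_2,b_2>0$ and $n\ge2$ from now
on.

\section{Entanglement between different DOF in the $2n$-photon state}

We call the modes with $\min(i,j)=k$ the $k$th \emph{shell}, and those with
$\min(i,j)\ge k$ the $k$th \emph{block}. Their photon numbers in beam $u$ are
$L_k$ and $R_k$. Thus $\ell_k=\av{L_k}$, and we write $T_k=\av{R_k}$, so that
$T=T_2$. The proof compares the rows of $\lambda$ with the shells.

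\emph{Occupation numbers.}
Beam $u$ is an ideal Bose gas in the canonical ensemble, and we need some
correlation inequalities of the kind studied in Ref.~\cite{Suto}. Put
$z_m=Z_{n-m}/Z_n$, with $z_m=0$ for $m>n$. Shifting the sum over $N$ gives
$\Pr(N\ge M)=x^Mz_{|M|}$, where the inequality is entrywise. The sequence $Z_m$
is log-concave, because $Z_m^2-Z_{m-1}Z_{m+1}=s_{(m,m)}(x)\ge0$. Hence
$z_{m+m'}\le z_mz_{m'}$. For modes $\alpha\ne\beta$,
\begin{equation}
\Nb_\alpha\equiv\av{N_\alpha}=\sum_{m\ge1}x_\alpha^mz_m,\qquad
\av{N_\alpha N_\beta}=g(x_\alpha,x_\beta),\qquad
\av{N_\alpha(N_\alpha-1)}=2g(x_\alpha,x_\alpha),
\label{moments}
\end{equation}
where $g(x,y)=\sum_{m,m'\ge1}x^my^{m'}z_{m+m'}$. This function increases in each
argument, and $g(x_\alpha,x_\beta)\le\Nb_\alpha\Nb_\beta$. So the photon number
$Y$ of any set of modes satisfies
\begin{equation}
\av{Y(Y-1)}\le2\av Y^2 .
\label{second}
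\end{equation}
The mean $\Nb_{ij}$ is nonincreasing in both indices. Therefore $\ell_k$ is
nonincreasing in $k$.

\emph{Young diagram of the occupation matrix.}
Order the photons partially by declaring $(i,j)\preceq(i',j')$ when $i\le i'$ and
$j\ge j'$. Photons in one mode are ordered arbitrarily. Each shell is a chain. In
an antichain, both indices increase strictly.

Let $\lambda$ be the Robinson--Schensted--Knuth shape of $N$, with the columns of
$N$ read in reverse order. We use two standard facts \cite{Stanley,Greene}. First,
the weights $x^N$ of all matrices of shape $\lambda$ sum to
$s_\lambda(a)s_\lambda(b)$, so $\lambda$ has the distribution $P$. Second, by
Greene's theorem, the first $r$ rows of $\lambda$ contain as many boxes as the
largest union of $r$ chains. The first $t$ columns contain as many as the largest
union of $t$ antichains.

Write $\lambda_r$ and $\lambda'_j$ for the row and column lengths, and put
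$\tau=n-\lambda_1$ and $D=\lambda'_1-1$. Let $\nu$ be the shape of the $k$th block
alone, and let $D_k$ be its number of rows. Greene's theorem gives
\begin{equation}
\sum_{r\ge k}\lambda_r\le R_k,\qquad
\sum_r\min(\lambda_r,t)\ge\sum_r\min(\nu_r,t),\qquad D\le D_2 .
\label{greene}
\end{equation}
The middle inequality extends from integers to all $t\ge0$ by linear
interpolation. The last holds because an antichain meets the first shell at most
once. In particular $D\le\tau\le R_2$.

A union bound over antichains of length $r$ in the block, with $z_r\le z_1^r$,
gives
\begin{equation}
\Pr(D_k\ge r)\le\frac1{r!^2}\Big(z_1\sum_{i,j\ge k}x_{ij}\Big)^r\le\frac{T_k^r}{r!^2},
\qquad\text{and so}\qquad \av{D_k^2}\le11T_k .
\label{rows}
\end{equation}
For $T_k\le1$ the last step follows from $\sum_r(2r-1)/r!^2<2$. For $T_k\ge1$ we
use $T_k^r/r!^2\le\exp[-2(r-e\sqrt{T_k})]$. Then $D_k$ is dominated by
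$e\sqrt{T_k}$ plus an exponential variable of mean $1/2$, and
$\av{D_k^2}\le e^2T_k+e\sqrt{T_k}+1/2\le11T_k$.

\emph{Upper bound.}
Put $t_0=\max(1,\sqrt T)$, $w_1=n$, and $w_k=\max(\ell_k,t_0)\le n$ for $k\ge2$.
With $\ln_+y=\max(0,\ln y)$,
\begin{equation}
F=F_0+T\ln_+(1/T),\qquad F_0=2\sum_{k\ge2}\ell_k\ln(n/w_k).
\end{equation}
The dimension $f_\lambda$ is at most $n!/\prod\lambda_k!$, which is at most
$(\sum_{k\le D+1}w_k)^n/\prod w_k^{\lambda_k}$. The sum here is at most
$n+T+t_0D$. Hence
\begin{equation}
\ln f_\lambda\le T+t_0D+\sum_{k\ge2}\lambda_k\ln\frac n{w_k}
\le T+t_0D+\sum_{k\ge2}L_k\ln\frac n{w_k}.
\end{equation}
The second step is summation by parts with Eq.~(\ref{greene}), since
$\ln(n/w_k)$ is nonnegative and nondecreasing. Also $t_0\av D\le\sqrt{11}\,T$, by
$\av D\le T$ when $T<1$ and by Eq.~(\ref{rows}) otherwise. Thus
$2\av{\ln f_\lambda}\le F_0+9T$.

At most $2^\tau$ diagrams share a value of $\tau$, and $\av\tau\le T$. The
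geometric distribution maximizes the entropy at fixed mean, so
\begin{equation}
H\le T\ln(1+1/T)+\ln(1+T)+T\ln2\le\min\{T\ln_+(1/T)+3T,\;1+2T\}.
\label{H}
\end{equation}
This proves $S\le F+12T$.

\emph{Two-photon exchange.}
For the lower bound we must show that the rows of $\lambda$ are not too long.
Consider the operator that exchanges the $A$ factors of two photons in beam $u$,
summed over ordered pairs of photons:
\begin{equation}
X=\sum_{i,i',j,j'}u_{ij}^\dag u_{i'j'}^\dag u_{ij'}u_{i'j}.
\end{equation}
On the symmetry type $\lambda$ it equals
$2C(\lambda)=\sum_r\lambda_r^2-\sum_j\lambda_j'^2$. Here $C(\lambda)$ is the sum,
over all boxes, of the column index minus the row index. (This eigenvalue is also
used to control row lengths in spectrum estimation \cite{OW}.) The diagonal
element of $X$ in $\ket N$ comes only from $i=i'$ or $j=j'$. Therefore
\begin{equation}
\av{2C(\lambda)}=\av{\text{number of ordered pairs of photons that share an index}}.
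\label{exchange}
\end{equation}
Given $R_k$, the $k$th block is again a canonical gas with product weights. So
Eq.~(\ref{exchange}) holds for $\nu$ and the photons of that block. We draw two
consequences.

The first concerns $\sum\nu_r^2$. Let $\bar r_i=\sum_{j\ge k}\Nb_{ij}$, $i\ge k$,
be the mean row sums of the block. Write $\bar r_i=v_i+\xi_i$, where
$v_i=\sum_{j>i}\Nb_{ij}$ and $\xi_i=\sum_{k\le j\le i}\Nb_{ij}$. Put
$\gamma_j=\sum_{i\ge j}\Nb_{ij}$, so that $v_j+\gamma_j=\ell_j$. In the Euclidean
norm over indices $\ge k$,
\begin{equation}
\|\xi\|^2\le2\sum_{k\le j\le j'\le i}\Nb_{ij}\Nb_{ij'}
\le2\sum_{k\le j\le j'\le i}\Nb_{j'j}\Nb_{ij'}
=2\sum_{j'\ge k}\xi_{j'}\gamma_{j'}\le2\|\xi\|\|\gamma\|.
\end{equation}
Hence $\|\bar r\|\le\|v\|+2\|\gamma\|\le\sqrt5\,\|\ell\|$. The column sums obey
the same bound. Equations~(\ref{second}) and (\ref{exchange}) then give
$\av{2C(\nu)}\le20\|\ell\|^2$. Next, $\sum\nu_j'^2\le R_kD_k$, and
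$\av{R_kD_k}\le T_k\sqrt{11(1+2T_k)}\le6t_0T_k$ by the Cauchy--Schwarz
inequality. For $k\ge2$ we obtain
\begin{equation}
\Big\langle\sum_r\nu_r^2\Big\rangle\le26\sum_{m\ge k}\ell_mw_m .
\label{squares}
\end{equation}

The second consequence concerns $\tau$. Call a pair of photons \emph{crossed} if
they differ in both indices, and let $Q$ count the unordered crossed pairs. List
the boxes below the first row of $\lambda$ row by row. The $r$th contributes at
least $-r$ to $C(\lambda)$, so
\[
2C(\lambda)\ge(n-\tau)(n-\tau-1)-\tau(\tau+1)=n(n-1)-2n\tau .
\]
Equation~(\ref{exchange}) now gives $n\av\tau\ge\av Q$. We bound $\av Q$ in two
ways.

There are $R_2(n-R_2)$ pairs with one photon in the first shell and one outside
it. They are crossed unless they lie in the modes $\{ij,i1\}$ or $\{ij,1j\}$ with
$i,j\ge2$. The pairs in $\{i1,1j\}$ are crossed as well. Thus
\begin{equation}
\av Q\ge\av{R_2(n-R_2)}
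-\sum_{i,j\ge2}\big[g(x_{ij},x_{i1})+g(x_{ij},x_{1j})-g(x_{i1},x_{1j})\big].
\end{equation}
Each of the first two terms in the bracket is at most the third. So the bracket
is at most the smaller of them, and hence at most
$\Nb_{ij}\min(\Nb_{i1},\Nb_{1j})$. Let $y=\min(x_{i1},x_{1j})/x_{11}$, so that
$x_{ij}/x_{11}\ge y^2$. The numbers $p_m=x_{11}^mz_m=\Pr(N_{11}\ge m)$ are
nonincreasing, and therefore
\[
\min(\Nb_{i1},\Nb_{1j})=\sum_{m\ge1}y^mp_m\le1+2\sum_{m\ge1}y^{2m}p_m\le1+2\Nb_{ij}\le1+2T .
\]
With Eq.~(\ref{second}), this gives $\av Q\ge nT-2T-4T^2$.

Alternatively, count the ordered pairs whose first photon lies in a mode $ij$ with
$i,j\ge2$. Their mean number is $(n-1)T$. If such a pair shares only the index
$i$, replace its first mode by $1j$. If it shares only $j$, replace it by $i1$. If
it shares both, replace it by $11$. Each replacement gives a crossed pair of modes
and does not decrease $g$. By Eq.~(\ref{moments}), each ordered crossed pair of
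modes is counted with weight at most two. Hence $(n-1)T\le4\av Q$. The two bounds
yield
\begin{equation}
\av\tau\ge T-\frac{2T+4T^2}{n},\qquad \av\tau\ge\frac T8 .
\label{tau}
\end{equation}

\emph{Lower bound.}
We use the hook-length formula, $f_\lambda=n!/\prod(\text{hook lengths})$
\cite{Stanley}. The hook lengths in the first row have product at most
$\lambda_1!\prod_j2^{\lambda_j'-1}=\lambda_1!\,2^\tau$. In a row $k\ge2$ no box has
more than $D+1-k$ boxes below it, so the product is at most
\[
\lambda_k!\binom{\lambda_k+D+1-k}{\lambda_k}\le\lambda_k!\,2^{\lambda_k+D+1-k}.
\]
Since $n!/\lambda_1!\ge(n/e)^\tau$ and $\lambda_k!\le\lambda_k^{\lambda_k}$,
\begin{equation}
\ln f_\lambda\ge\sum_{k\ge2}\lambda_k\ln\frac n{\lambda_k}-(1+2\ln2)\tau-\frac{\ln2}2D^2
=\int_0^n\frac{G(t)}t\,dt-(2+2\ln2)\tau-\frac{\ln2}2D^2,
\label{hook}
\end{equation}
where $G(t)=\sum_{k\ge2}\min(\lambda_k,t)$. We drop the range $t<t_0$ and split
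the rest of the integral at $t_1=\max(1,T)$. Note that $t_0\le w_k\le t_1\le n$
for $k\ge2$. In both ranges we use $\min(y,t)\ge y-y^2/4t$.

For $t_0\le t\le t_1$, take the block of the least $k\ge2$ with $w_k\le t$.
Equation~(\ref{greene}) gives $G(t)\ge R_k-\sum\nu_r^2/4t-t$. By
Eq.~(\ref{squares}),
\begin{equation}
\av{G(t)}\ge\sum_{m\ge2:\;w_m\le t}\ell_m\Big(1-\frac{13w_m}{2t}\Big)-t,
\qquad
\int_{t_0}^{t_1}\frac{\av{G(t)}}t\,dt\ge\sum_{m\ge2}\ell_m\ln\frac{t_1}{w_m}-\frac{15}2T .
\end{equation}
For $t\ge t_1$ we have $G(t)\ge\tau-\tau^2/4t$. Here $\av{\tau^2}\le3Tt_1$ by
Eq.~(\ref{second}), and $\av\tau\ge T(1-6t_1/n)$ by Eq.~(\ref{tau}). Since
$(t_1/n)\ln(n/t_1)\le1/e$,
\begin{equation}
\int_{t_1}^n\frac{\av{G(t)}}t\,dt\ge T\ln\frac n{t_1}-\Big(\frac6e+\frac34\Big)T .
\end{equation}
The two main terms add up to $F_0/2$. Including the last two terms of
Eq.~(\ref{hook}), the errors total
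$(\frac{15}2+\frac6e+\frac34+2+2\ln2+\frac{11}2\ln2)T<18T$. Therefore
\begin{equation}
S\ge2\av{\ln f_\lambda}\ge F_0-36T .
\label{lower}
\end{equation}
As $T\ln_+(1/T)\le1$, the additive bounds in Eq.~(\ref{main}) are proved.

\emph{Universal factor.}
For $k\ge2$ we have $\ell_k\le n/2$, and also $n^2/T\ge2$. Thus $F\ge T\ln2$ and
$S\le F+12T\le19F$. For the other direction, Eq.~(\ref{lower}) shows that it is
enough to prove $S\ge c'T[1+\ln_+(1/T)]$ with a universal $c'>0$.

The diagram $\lambda$ has at most $\lambda_1+D$ antidiagonals. Filling them one
after another, in any order within each, gives a standard tableau. Since
$m!\ge2^{m-1}$, we get $f_\lambda\ge2^{\tau-D}$. By Eqs.~(\ref{rows}) and
(\ref{tau}), $S\ge2\ln2\,(T/8-\sqrt{11T})$. This suffices for $T\ge3000$.

For smaller $T$, we use
$\Pr(\tau\ge1)\ge\av\tau^2/\av{\tau^2}\ge T/[64(1+2T)]$. Every eigenvalue in
Eq.~(\ref{spectrum}) with $\tau\ge1$ is at most $\Pr(\tau\ge1)\le T$. It is also
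at most $1/2$: either $f_\lambda\ge2$, or $\lambda$ is the single column, which is
no more probable than the single row. Hence
$S\ge\Pr(\tau\ge1)\ln\max(2,1/T)$. This completes the proof of Eq.~(\ref{main}).

We have not optimized the constants, and for a few photons Eq.~(\ref{spectrum}) is
the better tool. An error of order $T$ is unavoidable, however. When
$K_A,K_B\to0$ we have $T\to n$ and $F\to n\ln n$, while
$S\to\ln n!=n\ln n-n+O(\ln n)$.

\medskip
\emph{First example: a fixed source.}
Let $n\to\infty$ with $a$ and $b$ fixed. Put $y_{ij}=x_{ij}/x_{11}$, so that
$\Nb_{ij}=\sum_{m\ge1}y_{ij}^mp_m$. From $p_{m+m'}\le p_mp_{m'}$ we get
$(1+\Nb_{11})(1-p_m)\le m$, that is,
\begin{equation}
1-p_m\le\frac m{1+\Nb_{11}} .
\label{p}
\end{equation}
Finitely many modes have $y_{ij}=1$. The others hold a bounded mean number of
photons, because $\Nb_{ij}\le y_{ij}/(1-y_{ij})$. So $\Nb_{11}$ is of order $n$.

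Suppose first that $a_2b_2<a_1b_1$. Then Eq.~(\ref{p}) gives $T=\kappa+O(1/n)$,
with $\kappa$ defined below, and $F=2T\ln n+O(1)$. Thus
\begin{equation}
S=2\kappa\ln n+O(1),\qquad
\kappa=\sum_{i,j\ge2}\frac{a_ib_j}{a_1b_1-a_ib_j},\qquad
\mathrm{tr}\rho_A^2\to\prod_{i,j\ge2}\Big(1-\frac{a_ib_j}{a_1b_1}\Big)^2 .
\label{log}
\end{equation}
To obtain the purity, note that $\Pr(N\ge M)=y^Mp_{|M|}\to y^M$ on the second
block. Its occupations thus tend to independent geometric variables. Their means
have a common summable bound, so $\Pr(R_2=0)\to\prod_{i,j\ge2}(1-y_{ij})$. By
Eq.~(\ref{tau}), $\av{R_2-\tau}\to0$, and $\Pr(\tau=0)$ has the same limit. The
single column has probability at most $T/(n-1)$. All remaining diagrams have
$f_\lambda\ge n-1$ for $n\ge5$, so they drop out of the purity.

For polarization singlets, $a_1=a_2=1/2$ and $\kappa=\sum_{j\ge2}b_j/(b_1-b_j)$.
The purity of the polarization state tends to a positive constant, while its
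entropy diverges.

Suppose now that $a_1=a_2$ and $b_1=b_2$. Let $h\le h'$ be the multiplicities of
the two largest weights $a_1$ and $b_1$, in increasing order. The modes with
$y_{ij}=1$ hold $m$ photons, with $\av{n-m}=O(1)$. Let $\mu$ be their shape. By
Greene's theorem, $|\lambda_r-\mu_r|\le n-m$, and at most $n-m$ boxes of $\lambda$
lie below row $h$. Removing a box lowers $\ln f_\lambda$ by an amount between $0$
and $\ln n$. The hook-length formula for at most $h$ rows then shows that
$\av{\ln f_\lambda}/n$ differs by $o(1)$ from the mean Shannon entropy of $\mu/m$.

Given $m$, these photons are in the maximally mixed symmetric state. This is the
average of $(\ket\psi\langle\psi|)^{\otimes m}$ over uniformly random unit vectors
$\psi\in\mathbb C^h\otimes\mathbb C^{h'}$. For each $\psi$, the normalized diagram
$\mu/m$ converges in probability to the Schmidt spectrum of $\psi$ \cite{Keyl}.
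The mean entropy of that spectrum is given by Page's formula \cite{Page}. Finally,
$H=O(\sqrt n)$, since there are $e^{O(\sqrt n)}$ diagrams. Hence
\begin{equation}
\lim_{n\to\infty}\frac Sn=2\Big(\sum_{k=h'+1}^{hh'}\frac1k-\frac{h-1}{2h'}\Big).
\label{linear}
\end{equation}
For a source of two Bell states the slope is $2/3$. Equations~(\ref{log}) and
(\ref{linear}) cover every fixed source. In particular, the linear growth seen in
Ref.~\cite{Wilson} occurs for PDC exactly when both largest Schmidt weights are
degenerate.

\medskip
\emph{Second example: a multimode Gaussian source.}
A Gaussian two-photon amplitude has a geometric Schmidt spectrum \cite{Law}. Take
$a_i=b_i\propto e^{-i/M}$, so that $K_A=K_B=K\sim1/2M$, and let $M\to\infty$. The
estimates below are uniform in $n$. With $\beta_m=1/(e^{m/M}-1)\le M/m$,
\begin{equation}
T=\sum_{m\ge1}p_m\beta_m^2,\qquad
n=\Nb_{11}+2\sum_{m\ge1}p_m\beta_m+T,\qquad
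\kappa=\sum_{m\ge1}\beta_m^2\sim\frac{\pi^2M^2}6 .
\end{equation}
Thus $p_1M^2/4\le T\le\min(n,\kappa)$, and
$\sum p_m\beta_m=O(p_1M\ln M)=o(T)$. If $\Nb_{11}\le M$, Eq.~(\ref{p}) gives
$\Nb_{11}\le p_1(1+M)=o(T)$, so $T\sim n$. If $\Nb_{11}>M$, it gives
$\kappa-T\le\sum\beta_m^2\min(1,m/M)=O(M\ln M)$, so $T\sim\kappa$. In both cases
$T\sim\min(n,\kappa)$.

The shell occupations are $\ell_k=\sum_mp_m(1+2\beta_m)e^{-2m(k-1)/M}$. The
triangle inequality, in the norm over $k\ge2$, gives
$\|\ell\|\le p_1\sum_m(1+2\beta_m)\beta_{4m}^{1/2}=O(p_1M^{3/2})$. Therefore
\[
0\le T\ln\frac{n^2}T-F=2\sum_{k\ge2}\ell_k\ln_+\frac{\ell_k}{\sqrt T}
\le\frac{2\|\ell\|^2}{\sqrt T}=O(T).
\]
By Eq.~(\ref{main}), as $n\to\infty$ and $K\to0$ at any relative rate,
\begin{equation}
S\sim
\begin{cases}
n\ln n, & n\le n_c,\\
n_c\ln(n^2/n_c), & n\ge n_c,
\end{cases}
\qquad n_c=\frac{\pi^2}{24K^2}.
\label{transition}
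\end{equation}
Up to $n_c$ the entropy equals its absolute maximum $\ln n!$ to leading order.
Beyond $n_c$ the additional photons condense into the mode $11$, as in a
two-dimensional harmonic trap. At fixed $n/n_c$, the ratio $S/\ln n!$ tends to
$\min(1,n_c/n)$.

Finer entropy asymptotics are known for two special limits of $P$, the Plancherel
measure \cite{Bufetov} and the Schur--Weyl measures with a flat spectrum
\cite{Mkrtchyan}. Equation~(\ref{main}) is coarser in those limits, but it holds
for two arbitrary spectra at every $n$, including the condensed regime.

\section{Entanglement between different DOF after photon loss}

The entanglement between the two \emph{beams} is known to resist loss
\cite{Durkin}. We now consider the entanglement between the two DOF. Take any
finite number of modes. Suppose that mode-independent loss leaves $m_u$ and $m_d$
photons in the two beams, and put $\eta=(m_u+m_d)/2n$. The remaining state is a
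partial trace of $\ket{\Phi_{2n}}$. Its distillable entanglement $E_D$ and its
entanglement of formation $E_F$, between $A$ and $B$, satisfy $E_D\le E_F$.

Let $W(m)=\av{\ln f_\mu}$, where $\mu$ is the symmetry type of the $A$ factors of
$m$ photons in one beam. Thus $W(0)=0$ and $2W(n)=S-H$. By the duality
\cite{Moylett,Stanisic}, the symmetric space of these photons is
\begin{equation}
\bigoplus_\mu V_\mu^A\otimes V_\mu^B\otimes\ket{\Omega_\mu},
\end{equation}
where $\ket{\Omega_\mu}$ is a fixed maximally entangled state of rank $f_\mu$. A
local measurement of $\mu$ extracts $\ket{\Omega_\mu}$, as in universal
entanglement concentration \cite{Matsumoto}. Applied to the surviving photons of
both beams, it gives a lower bound on $E_D$.

For an upper bound, apply the same measurement to the \emph{lost} photons of the
pure state. This does not change the average state of the survivors. Each outcome
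leaves two states $\ket\Omega$ and a residual pure state. A local measurement
cannot raise the mean entanglement, so the residual states have mean entanglement
at most $S-W(n-m_u)-W(n-m_d)$. The survivors are obtained from them by local
partial traces and mixing. Hence
\begin{equation}
W(m_u)+W(m_d)\le E_D\le E_F\le S-W(n-m_u)-W(n-m_d).
\label{sandwich}
\end{equation}

It remains to show that $W$ is nearly linear. Take disjoint groups of $m$ and $m'$
photons in one beam, with types $\mu$ and $\nu$, and let $\theta$ be the type of
their union. By the branching rule, $\theta$ is contained in $\lambda$. The state
of the $A$ factors is permutation invariant. So, given $\theta$ and $\lambda$, the
pair $(\mu,\nu)$ has probability $c^\theta_{\mu\nu}f_\mu f_\nu/f_\theta$, where
$c^\theta_{\mu\nu}$ is the Littlewood--Richardson coefficient \cite{Stanley}. For
every possible pair, $f_\theta\ge f_\mu f_\nu$. Jensen's inequality gives
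\begin{equation}
0\le W(m+m')-W(m)-W(m')\le\Big\langle\ln\sum_{\mu,\nu}c^\theta_{\mu\nu}\Big\rangle .
\end{equation}
The sum counts the Littlewood--Richardson tableaux of all shapes $\theta/\mu$ with
$|\mu|=m$. Fill the boxes of $\mu$ with zeros. Row $r$ is then a nondecreasing
word in $\{0,\dots,r\}$, with at most $2^{\theta_r+r}$ choices. The first row is
fixed by the others and by $m$. So the sum is at most $2^{\tau+D(D+3)/2}$. By
Eq.~(\ref{rows}), its mean logarithm is at most $8T\ln2\le\delta\equiv6T$.

We finish with a doubling argument familiar from the stability of additive
functions \cite{Hyers}. The function $\Delta(m)=W(m)-mW(n)/n$ is additive up to
$\delta$ and vanishes at $0$ and $n$. Let $|\Delta|$ take its maximum $\Delta_*$ at
$m$. If $m\le n/2$, doubling $m$ gives $2\Delta_*\le\Delta_*+\delta$. Otherwise
$|\Delta(n-m)|\ge\Delta_*-\delta$, and doubling $n-m$ gives
$2(\Delta_*-\delta)\le\Delta_*+\delta$. In both cases $\Delta_*\le18T$.
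Equations~(\ref{H}) and (\ref{sandwich}) now give
\begin{equation}
\eta S-38T-1\le E_D\le E_F\le\eta S+38T+1 .
\label{loss}
\end{equation}

The surviving photon numbers are known locally. By averaging over them,
Eq.~(\ref{loss}) also holds for independent loss of each photon, with $\eta$ the
mean transmission of the two beams. At fixed $\eta>0$, both $E_D$ and $E_F$ are
asymptotic to $\eta F$ whenever $F/(1+T)\to\infty$. For instance, both equal
$2\eta\kappa\ln n+O(1)$ for the sources of Eq.~(\ref{log}) with finitely many
modes. In the linear regime of Eq.~(\ref{linear}) the error has the same order as
$S$, so there Eq.~(\ref{loss}) does not fix the slope after loss.

\section{Conclusion}

We have extended the four-photon result of Ref.~\cite{Sun07} to all photon numbers
and all Schmidt spectra. The entanglement between two DOF is fixed, up to a
universal factor and up to an additive error $O(1+T)$, by the mean occupations of
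the Schmidt modes of one beam. Within the same error it is proportional to the
fraction of photons that survive loss, and it is distillable. For a fixed source
its growth is logarithmic unless both largest Schmidt weights are degenerate, in
which case it is linear. For multimode Gaussian sources, Bose--Einstein
condensation ends the regime in which it is maximal.

\end{document}
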